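# Island chains and the moments of scarred wavefunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the semiclassical scaling of the parameter-averaged moments of the locally averaged eigenfunction intensity in systems with two degrees of freedom. The exponents proposed by Keating & Prado (2001) turn out to be too large. The moments are dominated by caustics of the island chains born in bifurcations, which lie far outside the scar of the parent orbit. If the energy average resolves resonances up to a sufficiently high order $R$, the $2m$th moment, $m\ge2$, is of order $\hbar^{\mu_m(R)}$, where
$$\mu_m(R)=\min_{K\ge1}\left(\frac{m}{K+1}+\frac K2+\frac{2K+1}{2(K+1)(R-1)}\right).$$
The exponent of the second moment is also found, and depends on the length-scale of the position average. We prove matching upper and lower bounds for analytic families with enough parameters. The same exponents hold for almost every small perturbation of any family containing the relevant bifurcation. The proofs use no classification of bifurcations.

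## 1 Introduction

Classical periodic orbits leave an imprint on quantum eigenfunctions, which Heller (1984) named scarring. Bogomolny (1988) described it quantitatively for the intensity $|\psi_n(\mathbf q)|^2$ averaged over a small range of positions and energies. With two degrees of freedom, an isolated orbit contributes fringes whose height and width are of order $\hbar^{1/2}$. Berry (1989) gave the phase-space version of this theory.

When the dynamics is mixed, orbits bifurcate, and their contributions are given by diffraction integrals (Ozorio de Almeida & Hannay 1987; Sieber 1996). Degenerate bifurcations contribute more but occur less often, so in a parameter average they compete. Competitions of this kind were first analysed for optical caustics (Berry 1977; Hannay 1982) and for torus wavefunctions (Berry *et al.* 1983). Berry *et al.* (2000) applied the idea to spectral fluctuations.

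Keating & Prado (2001) carried it over to scars. They computed the height, width and parameter range of the scars of generic bifurcations, and argued that the $2m$th moment of the intensity fluctuations scales as $\hbar^{\mu_m^{\rm KP}}$, with
$$\mu^{\rm KP}_m=\min_K\left(\frac{2m+1}{2(K+1)}+\frac K2\right).\tag{1}$$
Here $K$ is the codimension of the bifurcation. The same scaling method has since been used for autocorrelations (Bäcker *et al.* 2002), conductivities (Keating *et al.* 2005) and time delays (Keating *et al.* 2007). As far as we know, (1) has been neither proved nor amended.

The argument for (1) leaves two points open. First, as its authors noted, it needs a certain $\hbar$-independent integral to converge. Second, it compares bifurcations one normal form at a time, although those of high codimension have not been classified.

We settle both points. The integral diverges for every $m$, and the divergence is cut off only by the resonant terms which break tori into island chains. The answer therefore depends on the highest order $R$ of resonance that the energy average resolves. Our main result is that (1) must be replaced by
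$$\mu_m(R)=\min_{K\ge1}\left(\frac{m}{K+1}+\frac K2+\frac{2K+1}{2(K+1)(R-1)}\right),\qquad m\ge2,\tag{2}$$
and, if positions are averaged on the scale $\hbar^\delta$, by
$$\mu_1(R)=1+\frac{1-\delta}{R-1}.\tag{3}$$
Formula (2) holds as soon as $R$ is large enough to admit the bifurcation that wins in (1), and for every larger $R$ it is strictly smaller than (1). For example, the exponent of the fourth moment tends to $3/2$ as $R\to\infty$, whereas (1) gives $7/4$. Formula (3) holds for $R\ge5$.

In Section 2 we construct the dominant scars and obtain lower bounds. In Section 3 we prove the matching upper bounds. Section 4 shows that the exponents are those of almost every family, and gives an explicit example.

## 2 Scar formulae

Let $H(\mathbf p,\mathbf q;\mathbf x)$ be a smooth family of Hamiltonians with two degrees of freedom. The parameters $\mathbf x$ range over a closed box $X$, and we count the energy $E$ as one of them. We assume that $H$ is real analytic in all its variables near the surfaces $H=E$, and that these contain no equilibria. To avoid questions at infinity, we take $H=\frac12(\mathbf p^2+\mathbf q^2)$ outside a compact set. Let $\psi_n$ and $E_n$ be the eigenfunctions and levels of the Weyl quantization $\hat H$. We observe them in a closed disc $D$ inside the classically allowed region, above which $\partial H/\partial\mathbf p\neq0$ on the energy surface.

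Let $\langle\cdots\rangle_{\mathbf q}$ denote convolution with a normalized Gaussian of width $\sigma=\hbar^\delta$, where $1/2\le\delta<1$. The fluctuation of the averaged intensity is
$$F(\mathbf q;\mathbf x)=(2\pi\hbar)^2\sum_n\big\langle|\psi_n(\mathbf q)|^2\big\rangle_{\mathbf q}\,\frac1\hbar\,\chi\!\left(\frac{E_n-E}{\hbar}\right)-\int\delta(E-H)\,d^2\mathbf p .\tag{4}$$
The window $\chi$ is real and even, and its Fourier transform satisfies $\hat\chi(0)=1$. Unless we say otherwise, $\hat\chi$ is smooth and supported in $[-T,T]$. For integers $m\ge1$ we study
$$M_{2m}(\hbar)=\int_X\int_DF^{2m}\,d^2\mathbf q\,d\mathbf x .\tag{5}$$
Up to bounded positive weights, these are the parameter-averaged moments of Keating & Prado, who wrote their formulae for a Lorentzian window. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\hbar$, and $A\asymp B$ if also $B\lesssim A$.

We use two standard results of semiclassical analysis (Duistermaat 1974; Meinrenken 1992; Guillemin & Sternberg 2013). They concern the operator $\int\hat\chi(t)e^{it(E-\hat H)/\hbar}dt$, cut into small pieces in time and phase space, and they hold uniformly in the parameters.

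- The pieces near $t=0$ reproduce the last term of (4), with error $O(\hbar)$.
- Each piece is a Fourier integral operator attached to the trajectories of energy $E$. It may be written using any non-degenerate phase function that generates them. Its leading amplitude is $\hat\chi(t)$ times the cut-off times a non-vanishing factor.

A piece containing no periodic trajectory contributes $O(\hbar^\infty)$ to $F$. This follows from integration by parts in the phase variables or in the Gaussian average, since $\sigma\gg\hbar$.

Consider then a piece centred at a point above $D$ on the $k$th repetition of a primitive periodic orbit, at parameter $\mathbf x_0$. We call this the *base point*. Take Cartesian coordinates $\mathbf q=(z,y)$, with $z$ along the velocity there, and let $p$ be the momentum conjugate to $y$. Let $P$ be the map of the section $z=\text{const}$ given by one circuit of the orbit, and write
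$$P^k(y,p)=(y',p'),\qquad u=y'-y,\qquad v=p'-p .\tag{6}$$

To find a phase function, follow the trajectory from $(z,y,p)$ through $k$ circuits to a nearby section $z''$, and let $S$ be its action. Since $\partial_pS=p'\partial_py'$, the function
$$S+p'(y''-y')+\tfrac12\kappa(y''-y')^2$$
has $p$-derivative $(\partial_pp'-\kappa\,\partial_py')(y''-y')$. The constant $\kappa$ can be chosen to make the first factor non-zero. We then have a non-degenerate phase for the kernel from $(z,y)$ to $(z'',y'')$. This is a form of the mixed representation of Ozorio de Almeida & Hannay (1987).

On the diagonal, with the normalization in (4), the piece becomes
$$G(\mathbf q;\mathbf x)=\int A\,e^{i\phi/\hbar}\,dp,\qquad \phi=S-p'u+\tfrac12\kappa u^2 .\tag{7}$$
The amplitude $A=A_0+O(\hbar)$ is smooth and supported near the base point. The phase is analytic, and
$$\phi_p=-(\partial_pp'-\kappa\,\partial_py')\,u,\qquad \phi_y=v+O(u),\qquad \phi_z=O(|u|+|v|).\tag{8}$$
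Negative times give complex conjugates. By compactness we obtain a finite sum,
$$F=2\,\mathrm{Re}\sum\langle G\rangle_{\mathbf q}+O(\hbar),\tag{9}$$
in which the neighbourhoods of the base points may be as small as we please.

The exponent (1) comes from replacing $\phi$ by $I^{K+1}+\sum_{n=1}^Kx_nI^n$, with $I=y^2+p^2$, and scaling $\hbar$ out of $\int|G|^{2m}dy\,d\mathbf x$. For fixed $y$, however, this phase is a monic polynomial in $p^2$, and the coefficients of $p^2,\dots,p^{2K}$ are related to $\mathbf x$ by a map of unit Jacobian. Hence $\int|G|^{2m}d\mathbf x$ is independent of $y$, and the $y$-integral diverges. We now find where this divergence is cut off.

Suppose that, at an interior parameter value $\mathbf x_0$, a primitive orbit of period $T_0$ passes through an interior point $\mathbf q_0$ of $D$. Suppose that its multipliers are primitive $R$th roots of unity, with $R\ge4$, and take $k=R$. The orbit persists for nearby $\mathbf x$. We measure $(y,p)$ from it and let $\rho$ denote the distance to it.

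The Birkhoff normal form (Arnold 1978) provides an analytic action $J\asymp\rho^2$ such that $P^R$ is the time-$\theta(J)$ flow of $J$, up to $O(\rho^{R-1})$. Here $\theta(J)=\sum_{2j+2<R}\theta_j(\mathbf x)J^j$, and $\theta_0(\mathbf x_0)=0$. Thus
$$u=\theta(J)J_p+O(\theta^2)+O(\rho^{R-1}),\qquad v=-\theta(J)J_y+O(\theta^2)+O(\rho^{R-1}).\tag{10}$$
In each formula the first remainder is $\theta(J)^2$ times an analytic function, and the second is analytic and vanishes to order $R-1$ on the orbit.

For $K\ge1$ and $R\ge2K+2$, we say that the family has a *visible bifurcation of type $(R,K)$* if:

1. $\theta_0,\dots,\theta_{K-1}$ vanish at $\mathbf x_0$ and have independent gradients there;
2. $\partial_p^{2K+1}u\ne0$ at the base point, which for $R>2K+2$ means $\theta_K\neq0$;
3. $\hat\chi(RT_0)\neq0$, and no other point of the energy surface above $\mathbf q_0$ returns to itself after time $RT_0$.

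Conditions 1 and 2 describe the generic codimension-$K$ bifurcations which compete in (1). For $K=1$ they describe an ordinary period-$R$-tupling.

Condition 3 excludes cancellation between different terms of (9). Choose $\chi_1$ with $\hat\chi_1$ smooth, supported close to $RT_0$, and non-zero there. Convolve $F$ in energy with $\hbar^{-1}\chi_1(\cdot/\hbar)$. By Young's inequality this increases the $L^{2m}$ norm by at most a constant factor. Energies outside $X$ contribute $O(\hbar^\infty)$, because $\chi_1$ decays rapidly and the spectral sum in (4) is polynomially bounded in $E$ and $1/\hbar$. The convolution replaces $\hat\chi$ by $\hat\chi\hat\chi_1$, so only one piece survives near $(\mathbf q_0,\mathbf x_0)$, and it has $A_0\neq0$.

It is therefore enough to bound the moments of this single $\langle G\rangle_{\mathbf q}$ from below. The argument applies equally to the Lorentzian window $\hat\chi(t)=e^{-\gamma|t|}$.

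Define two lengths,
$$\ell=\hbar^{1/(2K+2)},\qquad \rho_*=(\hbar/\ell)^{1/(R-1)}.\tag{11}$$
Then $\rho_*\ge\ell$, and $\rho_*\gg\ell$ when $R>2K+2$. For given $y$, let $J_0$ be the minimum of $J$ with respect to $p$, attained at $p_0$. Geometrically, $\mathbf q$ lies on the caustic of the torus $J=J_0$. Fix a small $\varepsilon>0$, and consider the points $(\mathbf q,\mathbf x)$ near $(\mathbf q_0,\mathbf x_0)$ for which
$$(\varepsilon\rho_*)^2\le J_0\le2(\varepsilon\rho_*)^2,\qquad |\theta^{(j)}(J_0)|\le\varepsilon\,\ell^{2(K-j)}\quad(0\le j<K).\tag{12}$$
For fixed $J_0$, condition 1 shows that the admissible parameters have volume $\asymp\ell^{K(K+1)}=\hbar^{K/2}$. Since $dy\asymp dJ_0/\rho_*$, the set (12) has volume $\asymp\rho_*\hbar^{K/2}$.

On this set put $p=p_0+\ell s$. Then $J-J_0$ and $J_p$ are bounded smooth multiples of $\ell^2s^2$ and $\ell s$. Expand $\theta$ about $J_0$ in (10).

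- The terms with $j<K$ contribute $O(\varepsilon\ell^{2K+1})$ to $u$ and to its $s$-derivatives.
- The terms with $j\ge K$ contribute a multiple of $s^{2K+1}$.
- The term $O(\theta^2)$ is $O(\ell^{4K})$, as are its $s$-derivatives.
- For $j\le2K$, the $j$th $s$-derivative of the last remainder at $s=0$ is $O\big(\ell^j(\varepsilon\rho_*)^{R-1-j}\big)=O(\varepsilon\ell^{2K+1})$.

The last estimate is what determines $\rho_*$. For small $\hbar$ we conclude that
$$|\partial_s^ju|_{s=0}\le C\varepsilon\,\ell^{2K+1},\qquad 0\le j\le2K,\tag{13}$$
with $C$ independent of $\varepsilon$.

By condition 2, $\partial_p^{2K+1}u$ is bounded away from zero on the support of $A$. Hence $(\phi-\phi|_{s=0})/\hbar$ approaches $cs^{2K+2}$ on bounded intervals as $\varepsilon,\hbar\to0$, with $c\neq0$. Also $|\phi_s|/\hbar\gtrsim|s|^{2K+1}$ for $|s|\ge1$, so one integration by parts controls the tails of (7) uniformly. Since $\int e^{ics^{2K+2}}ds\neq0$,
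$$G=\ell\,e^{i\phi(\mathbf q,p_0)/\hbar}\big(\Gamma(z,\mathbf x)+o(1)\big)\qquad(\varepsilon,\hbar\to0),\tag{14}$$
where $\Gamma$ is continuous and non-zero.

This structure survives the position average. Up to $O(\hbar^\infty)$, the average moves $\mathbf q$ by at most $\sigma\log(1/\hbar)$, and $\sigma\le\ell^2$. Such a displacement changes $J_0$ by $o(\ell^2)$, so (12) continues to hold with slightly larger constants. By (8) and (10), it changes the phase in (14) by
$$O\big((\ell^{2K}\rho_*+\ell^{2K+1})\,\sigma\hbar^{-1}\log(1/\hbar)\big)=o(1).$$
Thus $|\langle G\rangle_{\mathbf q}|\gtrsim\ell$ on the set (12). We have shown that *a visible bifurcation of type $(R,K)$ forces*
$$M_{2m}\gtrsim\ell^{2m}\rho_*\hbar^{K/2}=\hbar^{e(K)},\qquad e(K)=\frac m{K+1}+\frac K2+\frac{2K+1}{2(K+1)(R-1)} .\tag{15}$$
The height $\ell$ of these scars is the one found by Keating & Prado. The difference is that they occur out to a distance $\rho_*$ from the orbit, rather than $\ell$.

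For the second moment, the region between the caustics matters more than the caustics themselves. Let $K=1$ and $R\ge5$. Use $\theta_0$ as one parameter, call the others $\mathbf x'$, and substitute
$$\theta_0=-\theta_1(\mathbf x_0)\,b^2,\qquad y=bY,\qquad p=bs .$$
Here $Y$ ranges over a fixed interval of small positive numbers, and $b\in[b_1,2b_1]$ with
$$b_1=(\hbar/\sigma)^{1/(R-1)}/\log(1/\hbar).$$
By (10), $(u,v)/b^3$ is analytic down to $b=0$, where it equals
$$\big(\theta_1J_2(Y,s)-\theta_1(\mathbf x_0)\big)\,(\partial_sJ_2,\,-\partial_YJ_2),\tag{16}$$
with $J_2$ the quadratic part of $J$.

Thus $u$ has three simple zeros with $s$ bounded, while $|u|\gtrsim|p|^3$ for large $s$. The method of stationary phase applies, with large parameter $b^4/\hbar$, and each zero contributes a term of size $\hbar^{1/2}/b$ to $G$. By the symmetry of (16), the two outer terms have the same leading amplitude.

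At the outer zeros, (10) gives $\theta=O(b^{R-2})$ and so $v=O(b^{R-1})$. Their phases $\phi_\pm/\hbar$ are therefore constant, up to $o(1)$, across the position average. At the middle zero, $|v|\asymp b^3\gg\hbar/\sigma$, and the critical value of $\phi$ has $\mathbf q$-Hessian $O(b^2)$. The average removes this term, leaving
$$\langle G\rangle_{\mathbf q}=\frac{\hbar^{1/2}}{b}\Big(\Gamma'\big(e^{i\phi_+/\hbar}+e^{i\phi_-/\hbar}\big)+o(1)\Big),\qquad|\Gamma'|\asymp1.\tag{17}$$

The two terms cannot cancel systematically. For fixed $(Y,z,\mathbf x')$, the difference $\phi_+-\phi_-$ is analytic in $b$ and vanishes at $b=0$. So it is either identically zero or of the form $cb^j(1+O(b))$ with $j\ge1$. Consider the mean over $b$ of $|e^{i\phi_+/\hbar}+e^{i\phi_-/\hbar}|^2$. Along a subsequence on which $cb_1^j/\hbar$ has a finite limit $c'$, the mean tends to $\int_1^2|1+e^{ic's^j}|^2ds>0$. Along one on which $cb_1^j/\hbar$ diverges, it tends to $2$.

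The lower limit of the mean is therefore positive. Fatou's lemma and $dy\,d\theta_0\asymp b^2\,dY\,db$ now show that *a visible bifurcation of type $(R,1)$ with $R\ge5$ forces*
$$M_2\gtrsim\hbar\,b_1=\hbar^{\mu_1(R)}/\log(1/\hbar).\tag{18}$$

## 3 Moment asymptotics

We now show that no other structure contributes more. Call a primitive orbit *resonant of order $r\ge2$* if its multipliers are primitive $r$th roots of unity. Let $R$ be the highest order of a resonant orbit in the family which meets $D$ and whose $r$th repetition has period at most $T$. We assume $R\ge4$. The estimates below also hold with any larger integer in place of $R$. Put $N=2m+3$.

We first specify how the parameters act. For a direction $\mathbf e$ in parameter space, let
$$f_{\mathbf e}(y,p)=\int\partial_{\mathbf e}(H-E)\,dt,\qquad f^{(k)}=\sum_{j=0}^{k-1}f_{\mathbf e}\circ P^j,\tag{19}$$
where the integral is over one circuit starting from $(y,p)$. Along this direction the action satisfies $dS=p'dy'-p\,dy-f^{(k)}dx$. Taking the exterior derivative gives
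$$\partial_{\mathbf e}\binom uv=DP^k\binom{\partial_pf^{(k)}}{-\partial_yf^{(k)}},\qquad\text{so}\qquad \partial_{\mathbf e}u=y'_y\,\partial_pf^{(k)}-u_p\,\partial_yf^{(k)} .\tag{20}$$

We call the family *full* if, at every base point, the Taylor polynomials of the functions $f_{\mathbf e}$ of degree $NR$ exhaust all such polynomials, modulo constants. This is a condition on single circuits of primitive orbits only. We show in Section 4 that it can always be achieved by adding finitely many parameters. In this section we assume it.

We shall use the following finiteness theorem (Gabrielov 1968; Bierstone & Milman 1988). Let finitely many functions be real analytic near a compact box, and depend analytically on parameters in another. Then their common zero set in the box has a uniformly bounded number of components.

The first step is to replace (7) by a classical quantity. Following the method of Arkhipov *et al.* (2004) for polynomial phases, define the local coherence length
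$$L(p)=\min\Big\{\ell_{\max},\ \min_{1\le j<2N}\big(\hbar/|\partial_p^j\phi|\big)^{1/j}\Big\},\qquad \ell_{\max}=\hbar^{1/(2N)} .\tag{21}$$
Let $\Lambda$ be the maximum of $L$ on an interval $Q$. By the finiteness theorem, the part of $Q$ on which $L<\ell_{\max}$ splits into boundedly many intervals. On each of them $\phi_p$ is monotone and $|\partial^j_p\phi|\ge\hbar\Lambda^{-j}$ for one fixed $j$. Van der Corput's lemma (Stein 1993, ch. VIII) bounds the integral of $e^{i\phi/\hbar}$ over such an interval by a constant times $\min(\Lambda,|Q|)$.

Now $|\partial_p^{2N}\phi|\lesssim1\le\hbar\Lambda^{-2N}$. Taylor's theorem therefore gives $L\gtrsim\Lambda$ within a distance $\Lambda$ of the maximum point. Hence
$$\Big|\int_Qe^{i\phi/\hbar}dp\Big|^{2m}\lesssim\int_QL^{2m-1}dp+\big|\{p\in Q:L=\ell_{\max}\}\big| .$$
An amplitude of bounded variation can be included by partial integration. The Gaussian average does not increase $L^{2m}$ norms. Thus
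$$\int|\langle G\rangle_{\mathbf q}|^{2m}d^2\mathbf q\,d\mathbf x\ \lesssim\ \int L^{2m-1}dp\,d^2\mathbf q\,d\mathbf x+\mathrm{vol}\{L=\ell_{\max}\}.\tag{22}$$

Write $U_j=\partial_p^{j-1}u$. By (8), the inequality $L\ge\ell$ implies
$$|U_j|\le C\hbar\,\ell^{-j},\qquad1\le j\le2N .\tag{23}$$
Let $V(\ell)$ be the volume of the set of $(z,y,p,\mathbf x)$ near the base point which satisfy (23). For $\hbar^{2/5}\le\ell\le\ell_{\max}$, let $n$ be the largest integer with $\ell^{2n}\ge\hbar$, and put
$$B=\prod_{j=1}^n\frac{\hbar}{\ell^{2j}},\qquad a=\frac\hbar\ell,\qquad\tau_*=\max(\ell,a^{1/3}).$$
We shall prove that
$$V(\ell)\lesssim B\,\tau_*\big(\tau_*+a^{1/(R-1)}\big),\tag{24}$$
and that, for all bounded $\xi,\eta>0$,
$$\mathrm{vol}\{|u|\le\xi,\ |v|\le\eta\}\lesssim\xi\,\eta^{1/(R-1)}\log(2+1/\xi).\tag{25}$$

Both estimates rest on one observation. Suppose that, on some set of parameters, certain analytic functions $g_j$ satisfy $|g_j|\le c_j$. Suppose also that at each point of the set there are bounded directions $\mathbf e_\nu$ with $|\det(\partial_{\mathbf e_\nu}g_j)|\ge\Delta$. Then
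$$\text{the set has volume}\ \lesssim\Delta^{-1}\prod_jc_j .\tag{26}$$
Indeed, by the Cauchy–Binet formula some minor with respect to the coordinates is $\gtrsim\Delta$. Fix the remaining coordinates and change variables. The finiteness theorem bounds the multiplicity of this change of variables.

We refer to $U_j$ as *row $j$*. Fullness lets us specify a direction, or *column*, by the Taylor polynomial of $f_{\mathbf e}$.

If $u_p\ne0$ at the base point, then $V(\ell)=0$ for small $\hbar$, because $\hbar/\ell^2\le\hbar^{1/5}$. In proving (24) we may therefore assume $u_p=0$ there. Area preservation then gives $y'_y\neq0$. Let $\mathsf M$ be the derivative of $P$ at the base point.

*The non-resonant case.* Suppose that $\mathsf M$ has no eigenvalue $\lambda\ne1$ with $\lambda^k=1$. Then $\sum_{j<k}\mathsf M^j$ is invertible, so the linear part of $f^{(k)}$ is arbitrary. Estimate (25) follows at once from (20) and (26).

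For (24), centre $(y,p)$ at the base point and use rows $1,2,4,\dots,2n$. Take one column for which $f^{(k)}$ has linear part $p$, together with the columns $(y^2+p^2)^\nu$, $1\le\nu\le n$. For the latter, $f^{(k)}$ has a positive definite leading part of degree $2\nu$. So $\partial_{\mathbf e}u$ vanishes along the $p$-axis to order exactly $2\nu-1$. The matrix is triangular and invertible at the base point. Hence $V\lesssim Ba\le B\tau_*^3$, which implies (24).

*The resonant case.* Suppose now that the orbit is resonant of order $r$, where $r$ divides $k$, so that $2\le r\le R$. Measure $(y,p)$ from the orbit, which continues analytically in $(z,\mathbf x)$.

For $r\ge3$, let $I$ be the polynomial of degree less than $r$ which satisfies
$$I\circ P=I+O(\rho^r),\tag{27}$$
and for which the even part of $I(0,p)$ is $p^2$. It exists by the Birkhoff normal form. It is unique, because a form of degree less than $r$ that is invariant under the linearized map is a multiple of a power of the invariant quadratic form. For $r=2$, put $I=p^2$.

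Let $p_0(y)$ minimize $I(y,\cdot)$, and set $\tau=p-p_0(y)$. Passing to $(z,y,\tau,\mathbf x)$ preserves volume, and
$$I=\beta y^2+\tau^2+O(\rho^3),$$
with $\beta>0$ if $r\ge3$ and $\beta=0$ if $r=2$.

For $r\ge3$, all our columns have the form $f_{\mathbf e}=g(I)+O(\rho^r)$. By (20), such a direction does not move the orbit. Differentiating (27) gives $(\partial_{\mathbf e}I)\circ P=\partial_{\mathbf e}I+O(\rho^r)$, so $\partial_{\mathbf e}I=0$ by uniqueness. For $r=2$ the columns are $O(\rho^2)$, and again do not move the orbit. In both cases (20) remains valid at fixed $(y,\tau)$.

For $r=2$, the matrix $-\mathsf M$ is unipotent, so $f\mapsto k^{-1}\sum_{j<k}f\circ\mathsf M^j$ is invertible on even polynomials. In this case we apply its inverse to each column named below. For every $r$, the leading part of $f^{(k)}$ is then $k$ times the column named.

Let $W$ be the volume of the parameters satisfying (23) at fixed $(z,y,\tau)$. We bound $W$ in three ways. Here $o(1)$ denotes a quantity that is small when the neighbourhood of the base point is small.

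(a) Use rows $2,4,\dots,2n$ and columns $I,\dots,I^n$. As before, the matrix is triangular and invertible at the base point, so
$$W\lesssim B .\tag{28}$$

(b) Let $|\tau|\le\varepsilon|y|$. Add row 1, and add the column $\mathrm{Im}(\sqrt\beta\,y+i\tau)^r$, or $y\tau$ if $r=2$. Multiply row $j$ by $|y|^{j-1}$, and divide each column of degree $d$ by $|y|^{d-1}$. After this rescaling, the term of (20) containing $u_p$ is $o(1)$.

Up to a constant factor and errors $O(\varepsilon)+o(1)$, the entries in row $j$ are the $j$th $\tau$-derivatives of the leading forms at $(y,\tau)=(\pm1,0)$. There row 1 vanishes on every column except the new one. The even rows are invertible on the remaining columns, since the powers $(\beta+\tau^2)^\nu$ span the even polynomials of degree at most $2n$ modulo constants. For a fixed small $\varepsilon$, the original determinant is therefore $\asymp|y|^{r-1}$, and
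$$W\lesssim B\,a/|y|^{r-1}.\tag{29}$$

(c) Let $|\tau|\ge\tau_*$. Suppose also that either $|\tau|\ge\varepsilon|y|$, or $r\ge3$ and $|\tau|^3\ge|y|^{r-1}$. Put $n'=\max(n,2)$. Use rows $1,2,3,\dots,n'$ and columns $(I-I_0)^\nu$, $1\le\nu\le n'$, where $I_0$ is the value of $I$ at the point considered. Replace $p$ by $p+\tau s$. We claim that
$$\tau^{-2\nu}f^{(k)}=k\,(2s+s^2)^\nu+o(1),$$
together with its $s$-derivatives at $s=0$.

For $r\ge3$ this follows from (27), because our hypotheses give $\rho^r=o(\tau^2)$. For $r=2$ the error in $f^{(k)}$ is $o(\rho^{2\nu})$, and $\rho\lesssim|\tau|$. In both cases the uncontrolled part of $f_{\mathbf e}$ is $O(\rho^{NR+1})=o(\tau^{2\nu})$.

Next, $|u_p|\lesssim\hbar/\ell^2\le\tau_*$, because $\ell\ge\hbar^{2/5}$. So $u_p/\tau$ and its $s$-derivatives are bounded, while $\partial_yf^{(k)}$ and its $s$-derivatives are $O(\rho\,\tau^{2\nu-2})$. The second term of (20) is again negligible. The rescaled matrix is thus close to an invertible triangular one, and the original determinant is $\asymp|\tau|^{n'(n'+1)/2}$. Hence
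$$W\lesssim\prod_{j=1}^{n'}\frac{\hbar}{(|\tau|\ell)^j}\le B\,(\tau_*/|\tau|)^3.\tag{30}$$
For the last inequality, note that the product equals $B(\ell/|\tau|)^{n(n+1)/2}$ if $n\ge2$, and $Ba/|\tau|^3$ if $n=1$.

We now integrate $W$ over $(y,\tau)$. By (28) and (30), the sector $|\tau|\ge\varepsilon|y|$ contributes $O(B\tau_*^2)$. If $r=2$, the other sector contributes $O(Ba)$, by (29).

If $r\ge3$, put $Z=\max(1,|y|^{r-1}/a)$. In the sector $|\tau|\le\varepsilon|y|$, (28) and (29) give $W\lesssim B/Z$. Estimate (30) applies when $|\tau|\ge\tau_*Z^{1/3}$. Splitting the $\tau$-integral at that point gives $O(B\tau_*Z^{-2/3})$. Since $2(r-1)/3>1$, the $y$-integral of this is $O(B\tau_*a^{1/(r-1)})$. This proves (24).

For (25) in the resonant case, we first show that
$$\mathrm{vol}\{(\tau,\mathbf x):|u|\le\xi\}\lesssim\xi\log(2+1/\xi)$$
for each fixed $(z,y)$. This is clear if $u_p\neq0$ at the base point. Otherwise, (a) supplies a parameter $x_1$ with $\partial_{x_1}u_p\ne0$. Since $u$ vanishes on the orbit for all $\mathbf x$, it has a non-degenerate saddle in $(\tau,x_1)$ at the base point. The bound follows from the Morse lemma with parameters. It settles the region $\rho\le\eta^{1/(R-1)}$.

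Outside that region, use the columns $I$ and $\mathrm{Re}\,[c(\sqrt\beta\,y+i\tau)^r]$, or two quadratic forms if $r=2$. By (20), the Jacobian of $(u,v)$ is the Poisson bracket of the two functions $f^{(k)}$. A choice of $c$, or of the forms, suited to the point makes it $\asymp\rho^r\gtrsim\rho^R$. By (26), the contribution is at most a constant times
$$\int_{\eta^{1/(R-1)}}^\infty\xi\eta\,\rho^{1-R}\,d\rho\ \asymp\ \xi\eta^{1/(R-1)} .$$
This completes the proof of (25).

We can now run the competition. Let $m\ge2$. By (24), the last term of (22) is $O(\hbar^{(N-1)/2})=O(\hbar^{m+1})$. We divide the integral in (22) into three ranges of $L$.

Where $L\le\hbar^{2/5}$, we use $L\lesssim\min(1,\hbar/|u|)$ and (25) with $\eta\asymp1$. The contribution is $O(\hbar^{(4m+1)/5}\log^2\hbar)$. This term, the term $O(\hbar^{m+1})$ and the contribution of the error in (9) are all $o(\hbar^{e(1)})$, because $e(1)\le m/2+3/4$.

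A dyadic range $L\asymp\ell$ with $\hbar^{2/5}\le\ell\le\hbar^{1/4}$ contributes at most
$$\ell^{2m-1}V(\ell)\lesssim\hbar\,\ell^{2m-3}(\hbar/\ell)^{1/3+1/(R-1)} .$$
The power of $\ell$ is positive. The sum is therefore dominated by $\ell=\hbar^{1/4}$, and is $O(\hbar^{e(1)})$.

A dyadic range with $\ell\ge\hbar^{1/4}$ contributes at most a constant times $B\ell^{2m+1}+B\ell^{2m}a^{1/(R-1)}$. Between consecutive values $\ell=\hbar^{1/(2K+2)}$, these two terms are powers of $\ell$, with exponents
$$2m+1-n(n+1)\qquad\text{and}\qquad 2m-n(n+1)-\frac1{R-1}.$$
Neither exponent can vanish. The sums are therefore geometric, and are dominated by the values $\ell=\hbar^{1/(2K+2)}$, at which $B=\hbar^{K/2}$. We obtain
$$M_{2m}\lesssim\hbar^{\mu_m^{\rm KP}}+\hbar^{\mu_m(R)} .\tag{31}$$

Taking successive differences in $K$ shows that the minima in (1) and (2) are attained at the integers $\bar K_m$ and $K_m$ defined by
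$$\bar K_m(\bar K_m+1)\le2m<(\bar K_m+1)(\bar K_m+2),\qquad K_m(K_m+1)<2m\le(K_m+1)(K_m+2).$$
In particular $K_m\le\bar K_m$. Put $R_m=2\bar K_m+2$, the lowest order at which the winner in (1) occurs. For $R\ge R_m$ we have $\mu_m(R)\le e(\bar K_m)\le\mu^{\rm KP}_m$, and the last inequality is strict if $R>R_m$.

Combining (15) and (31) gives our main result. *Let $m\ge2$ and $R\ge R_m$. Every full family satisfies $M_{2m}\lesssim\hbar^{\mu_m(R)}$. If it has a visible bifurcation of type $(R,K_m)$, then*
$$M_{2m}(\hbar)\asymp\hbar^{\mu_m(R)}\qquad\text{for every }\delta\in[1/2,1).\tag{32}$$

For $m=1$ the position average must be used more carefully. Let $\eta=\hbar^{1-\delta-\epsilon}$, with $\epsilon>0$ small, so that $\eta\ge\hbar^{1/2-\epsilon}$. Insert into (7) smooth cut-offs to $|\phi_p|\le\eta$ and to $|\phi_y|\le\eta$. This changes $\langle G\rangle_{\mathbf q}$ by $O(\hbar^\infty)$, because on the complement each integration by parts in $p$ or $y$ gains a factor $\hbar\eta^{-1}(\eta^{-1}+\sigma^{-1})\lesssim\hbar^\epsilon$.

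By the finiteness theorem, the cut-offs have bounded variation in $p$ and are supported on boundedly many intervals. In view of (8), the integral on the right of (22) may thus be restricted to $|u|,|v|\lesssim\eta$. Using $L\lesssim\min(1,\hbar/|u|)$ and (25), we find $M_2\lesssim\hbar\,\eta^{1/(R-1)}\log^2\hbar$.

Put $K_1=1$ and $R_1=5$. Together with (18), this shows that *a full family with $R\ge5$ and a visible bifurcation of type $(R,1)$ satisfies*
$$M_2(\hbar)=\hbar^{\mu_1(R)+o(1)} .\tag{33}$$
The first few exponents are listed in Table 1.

| $m$ | $\mu_m^{\rm KP}$ | $\mu_m(R)$ | $K_m$ | $R_m$ |
|---|---|---|---|---|
| 1 | $5/4$ | $1+\frac{1-\delta}{R-1}$ | 1 | 5 |
| 2 | $7/4$ | $\frac32+\frac3{4(R-1)}$ | 1 | 4 |
| 3 | $13/6$ | $2+\frac3{4(R-1)}$ | 1 | 6 |
| 4 | $5/2$ | $\frac73+\frac5{6(R-1)}$ | 2 | 6 |
| 5 | $17/6$ | $\frac83+\frac5{6(R-1)}$ | 2 | 6 |
| 6 | $25/8$ | $3+\frac5{6(R-1)}$ | 2 | 8 |

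*Table 1. Moment exponents for $R\ge R_m$, and the codimension $K_m$ of the dominant bifurcation.*

To summarize, the exponents depend on the system only through the integer $R$. As longer orbits are admitted, they decrease to the universal values
$$\mu_m(\infty)=\min_{K\ge1}\left(\frac m{K+1}+\frac K2\right).\tag{34}$$

Three qualifications should be noted.

- For a Lorentzian window we have proved only the lower bounds (15) and (18). They already contradict (1), since a single visible period-quintupling gives $M_4\gtrsim\hbar^{27/16}$. A matching upper bound would need estimates uniform in $T$.
- For $m\ge2$ and $4\le R<R_m$, we do not claim that (31) is sharp.
- The sum (4) includes all states in the window, as does the Green-function calculation behind (1). We have not separated regular from irregular states.

## 4 Polynomial perturbations

We now remove the assumption of fullness, and then give an example. Start from any family as in Section 2, possibly with the energy as its only parameter. Add to $H$ an arbitrary small polynomial in $(\mathbf p,\mathbf q)$ of fixed degree, cut off away from the energy surfaces. Denote its coefficients by $\mathbf c$.

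If the degree is large enough, the enlarged family, with parameters $(\mathbf x,\mathbf c)$, is full. We show this using divided differences, as in the work of Kaloshin & Hunt (2007) on periodic points.

Take a base point of the original family, with repetition number $k$. A smooth perturbation supported in a flow box that the primitive orbit crosses once can produce any germ $f_{\mathbf e}$. By polynomial approximation, finitely many polynomials then produce all Taylor coefficients of $f_{\mathbf e}$ up to any given order.

A nearby base point lies on a primitive orbit which crosses the section at $j\le k$ distinct points, close together. Its own function (19) is $\sum_{i<j}f_{\mathbf e}\circ P^i$. So it suffices to prescribe the Taylor polynomials of $f_{\mathbf e}$ of degree $NR$ at these $j$ points. They are determined by the divided differences of $f_{\mathbf e}$ on a product grid with $k(NR+1)$ nodes, counted with multiplicity, in each variable.

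Divided differences are continuous in the nodes, and become Taylor coefficients when the nodes coalesce. Hence they can be prescribed freely throughout a neighbourhood of the original base point. A finite cover of the compact set of base points fixes the degree, and proves fullness for small $\mathbf c$.

The enlargement does not increase $R$. A limit of resonant orbits of order $r$ is a $j$-fold repetition of some primitive orbit. That orbit is resonant, of an order which is a multiple of $r$ and divides $jr$. It is therefore among those counted in the definition of $R$.

Now fix $\mathbf c$. Up to negligible errors, $M_{2m}$ is bounded by a finite sum of the classical quantities on the right of (22), restricted to $|u|,|v|\lesssim\eta$ when $m=1$. These quantities increase with $\hbar$, and Section 3 bounds their integrals over $\mathbf c$. Apply Markov's inequality and the Borel–Cantelli lemma along the sequence $\hbar=2^{-j}$, and use monotonicity in between. For $R\ge R_m$ this gives $M_{2m}\le\hbar^{\mu_m(R)-o(1)}$ for almost every $\mathbf c$.

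A visible bifurcation persists for all small $\mathbf c$. Condition 1 persists by the implicit function theorem. Condition 2 and the non-vanishing of $\hat\chi$ persist by continuity. A second returning point above the perturbed $\mathbf q_0$ would have to lie close to the orbit. This is impossible, because $u(0,p)$ vanishes to order $2K+1$ at $p=0$, and its derivative of that order has no zero nearby.

We conclude that the exponents are typical in the sense of Hunt *et al.* (1992). *Let a family have highest resonance order $R\ge R_m$ and a visible bifurcation of type $(R,K_m)$. Then, for almost every small polynomial perturbation of sufficiently high degree,*
$$\lim_{\hbar\to0}\frac{\log M_{2m}(\hbar)}{\log\hbar}=\mu_m(R).\tag{35}$$
Since $K_m=1$ for $m\le3$, this covers the second, fourth and sixth moments of a single Hamiltonian, averaged over energy alone.

Finally, we check that the hypotheses can be met for every $m$ and every $R\ge R_m$. Let
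$$J_\pm=\tfrac14(\mathbf p^2+\mathbf q^2)\pm\tfrac12(q_1p_2-q_2p_1)$$
be the actions of the two circular modes of an oscillator. With $K=K_m$, take
$$H=J_++\frac{J_-}R+\sum_{j=1}^Kx_jJ_-^j+\varepsilon J_-^{K+1},\tag{36}$$
modified far from the energy surface. Here $\varepsilon>0$ is small, the $x_j$ are near zero, and $E$ is near one. Let $D$ be a small disc centred on the circular orbit $J_-=0$. The velocity does not vanish above $D$, because $H$ is close to a positive definite quadratic form and $D$ lies inside the allowed region.

The circular orbit has period $2\pi$. Its $R$th return map is exactly the time-$\theta$ flow of $J_-$, with
$$\theta=2\pi R\Big(\sum_jjx_jJ_-^{j-1}+\varepsilon(K+1)J_-^K\Big).$$
Conditions 1 and 2 therefore hold at $x_1=\dots=x_K=0$. At that parameter value, a point returns after time $2\pi R$ only if $R\varepsilon(K+1)J_-^K$ is an integer. For small $\varepsilon$ this forces $J_-=0$.

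Take $T=2\pi R+1$ and any window with $\hat\chi(2\pi R)\ne0$. Then condition 3 holds. No orbit has period less than $2\pi$, so the highest resonance order is $R$. The enlarged family built from (36) thus satisfies (32) or (33), and almost every small polynomial perturbation of (36) satisfies (35).
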